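\documentclass[reqno, a4paper, 10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true, linktocpage=true]{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbf R}
\newcommand{\cL}{\mathcal L}
\newcommand{\e}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Higher order Lane--Emden systems]{Existence and non-existence results for higher order Lane--Emden systems without variational structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider non-negative, non-trivial, classical solutions to the cyclic system
\[
(-\Delta)^{m_i}u_i=u_{i+1}^{p_i},\qquad 1\le i\le k,\qquad u_{k+1}=u_1,
\]
in $\R^n$, with arbitrary orders and positive exponents such that $p_1\cdots p_k>1$. In general this system is neither variational nor conformally invariant. Let $\alpha_i$ be its scaling exponents and define $n_*$ by
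\[
\prod_{i=1}^k\frac{n_*-\alpha_i}{n_*-\alpha_i-2m_i}=\prod_{i=1}^k p_i .
\]
We prove that no solution exists if $n<n_*-C$, and that a positive radial solution exists if $n>n_*+C$, where $C$ depends only on $m_1+\dots+m_k$. No symmetry or condition at infinity is imposed. If the numbers $\alpha_i/n_*$ and $(\alpha_i+2m_i)/n_*$ stay away from $0$ and $1$, then $C$ can also be chosen independently of the orders and of $k$. For one equation, and for two equations of the same order, $n=n_*$ is exactly the Sobolev threshold. A similar result is obtained for the cooperative systems $-\Delta v_i=\prod_j v_j^{p_{ij}}$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the higher order elliptic system
\begin{equation}\label{main}
(-\Delta)^{m_i}u_i=u_{i+1}^{p_i}\quad\text{in }\R^n,\qquad 1\le i\le k,
\end{equation}
where indices are read modulo $k$, the $m_i\ge1$ are integers, and
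\[
p_i>0,\qquad p_1\cdots p_k>1 .
\]
For $k=1$ this is the higher order Lane--Emden equation, and for $k=2$, $m_1=m_2$ it is the Hamiltonian Lane--Emden system. By a \textbf{solution} to \eqref{main} we mean non-negative functions $u_i\in C^{2m_i}(\R^n)$, not all identically zero, which satisfy the equations pointwise. A solution in $\R^n$ is also a solution in $\R^{n+1}$. Hence the existence problem amounts to finding the first dimension in which a solution appears.

Put $M=m_1+\dots+m_k$. The scaling exponents of \eqref{main} are the positive numbers $\alpha_i$ determined by
\[
\alpha_i+2m_i=p_i\alpha_{i+1}.
\]
We call \textbf{critical dimension} the unique real number $n_*>\max_i(\alpha_i+2m_i)$ such that
\begin{equation}\label{nstar}
\prod_{i=1}^k\frac{n_*-\alpha_i}{n_*-\alpha_i-2m_i}=\prod_{i=1}^k p_i .
\end{equation}
Since $\prod p_i=\prod(\alpha_i+2m_i)/\alpha_i$, we have $n_*=2\alpha_1+2m_1$ if $k=1$, and $n_*=\alpha_1+\alpha_2+2m$ if $k=2$ and $m_1=m_2=m$. In these two cases $n=n_*$ reads, respectively,
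\[
p_1=\frac{n+2m_1}{n-2m_1}\qquad\text{and}\qquad \frac1{p_1+1}+\frac1{p_2+1}=\frac{n-2m}n .
\]
We also have $n_*=n$ for the conformally invariant exponents $p_i=(n+2m_i)/(n-2m_{i+1})$.

We first recall what is known. For $k=1$, solutions exist if and only if $n\ge n_*$; see \cite{GS81,Lin98,WX99,LGZ06}. Ng\^o and Ye \cite{NY22} obtained the corresponding dichotomy for the Hardy--H\'enon equation $(-\Delta)^mu=|x|^\sigma u^p$ with $n\ge 2m$ and $\sigma>-2m$. For two equations of equal order, existence for $n\ge n_*$ is in \cite{SZ98,LGZ06}, and non-existence for $n<n_*$ is the Lane--Emden conjecture. After many partial results, among them \cite{Mit96,SZ96,BM02,Sou09,LLW25}, the second order conjecture was proved in the recent preprint \cite{OAI26}. The method was carried over to fractional orders by Mei and Wei \cite{MW26} and to the polyharmonic system by Le \cite{Le26}.

These sharp results rest on the Kelvin transform or on a Pohozaev identity. If $m_1\ne m_2$, or if $k\ge3$, there is in general no energy and no Pohozaev identity. Two kinds of Liouville results then remain available. Those for supersolutions, see \cite{Mit96,AS11,CQ19}, stop at the first of the bounds
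\begin{equation}\label{old}
n\le\max_i(\alpha_i+2m_i),\qquad n\le 2\min_i(\alpha_i+m_i).
\end{equation}
Those based on moving planes, moving spheres or scaling spheres, see \cite{RZ00,BM02,DQ18,CQ19}, do not, to our knowledge, go beyond the second. Radial existence can be reduced to non-existence in balls, see \cite{BG10,LV16}, but the latter is again usually derived from a Pohozaev type identity. We are not aware of a formula for the threshold in the literature, even for radial solutions.

Our main result is that \eqref{nstar} gives the threshold for every system \eqref{main}, up to an error which does not depend on the exponents.

\begin{theorem}[critical dimension]\label{thm-main}
For each $M$ there is a constant $C=C(M)$ with the following property. Let $m_1+\dots+m_k=M$, $p_i>0$, and $p_1\cdots p_k>1$.
\begin{itemize}
\item[(a)] If $n<n_*-C$, then \eqref{main} has no solution.
\item[(b)] If $n>n_*+C$, then \eqref{main} has a positive, bounded, radial solution.
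\end{itemize}
\end{theorem}

The error also stays bounded when the orders, or the number of equations, tend to infinity.

\begin{theorem}[uniformity in the orders]\label{thm-orders}
Let $\e>0$. If $\e n_*\le\alpha_i$ and $\alpha_i+2m_i\le(1-\e)n_*$ for all $i$, then \textup{(a)} and \textup{(b)} hold with a constant $C$ depending only on $\e$.
\end{theorem}

Here are two examples. For $(-\Delta)^mu=v^2$, $(-\Delta)^{2m}v=u^3$, both bounds in \eqref{old} equal $6m$. By Theorem \ref{thm-orders}, the first dimension with a solution is
\[
\tfrac25\big(14+\sqrt{21}\big)m+O(1)\approx 7.43\,m .
\]
For $\Delta^2u=v^{1/2}$, $-\Delta v=u^{p}$ with $p\searrow2$, we have $\alpha_1=10/(p-2)$. Both bounds in \eqref{old} equal $2\alpha_1+O(1)$. By Theorem \ref{thm-main}, the first dimension with a solution is
\[
\tfrac1{10}\big(21+\sqrt{41}\big)\alpha_1+O(1)\approx2.74\,\alpha_1 .
\]
The hyperbola $\frac1{p_1+1}+\frac1{p_2+1}=\frac{n-m_1-m_2}n$ would predict $7.2\,m$ and $3\alpha_1+O(1)$. So it misses the threshold by unbounded amounts, in both directions.

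The Lane--Emden conjecture can be read as saying that a solution exists only if a radial one does. For \eqref{main} we obtain this up to a bounded shift of the dimension.

\begin{corollary}\label{cor-radial}
If \eqref{main} has a solution in $\R^n$, then it has a positive radial solution in $\R^N$ for every $N>n+2C(M)$.
\end{corollary}

We stress what is not proved. The window $|n-n_*|\le C$ is left undecided, and we do not claim that $n_*$ is the exact threshold. If $M$ is fixed and all $p_i\ge1$, the $\alpha_i$ differ by at most $2M$, and the second bound in \eqref{old} is already within bounded distance of $n_*$. The gain over \eqref{old} is unbounded when some exponent is less than one, or when the orders are large, as in the examples.

As in \cite{NY22}, we obtain the super polyharmonic property (SPH property) from integral estimates.

\begin{proposition}[SPH property]\label{prop-SPH}
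Every solution to \eqref{main} satisfies $(-\Delta)^lu_i>0$ in $\R^n$ for all $i$ and all $0\le l\le m_i-1$.
\end{proposition}

For exponents $p_i\ge1$, results of this kind are in \cite{WX99,CL13,Le26}. The case of an exponent below one is asked about in \cite{Le26}.

By Proposition \ref{prop-SPH}, the $M$ functions $(-\Delta)^lu_i$ form a positive solution to a system of the type
\begin{equation}\label{S}
-\Delta v_i=f_i(v):=\prod_{j=1}^Mv_j^{p_{ij}}\quad\text{in }\R^n,\qquad 1\le i\le M .
\end{equation}
Our proofs apply to \eqref{S} whenever the non-negative matrix $P=(p_{ij})$ satisfies
\begin{equation}\label{H}
\left\{
\begin{aligned}
&P\text{ is irreducible, with spectral radius larger than }1;\\
&\text{each proper principal submatrix has spectral radius less than }1.
\end{aligned}
\right.
\end{equation}
For $M=2$ this means $p_{11},p_{22}<1$ and $p_{12}p_{21}>(1-p_{11})(1-p_{22})$. Radial solutions to such systems were studied by Bidaut-V\'eron and Giacomini \cite{BG10}.

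Under \eqref{H} there are unique numbers $\theta_i>0$ with $\theta_i+2=\sum_jp_{ij}\theta_j$; see Lemma \ref{lem-inverse}. The matrix
\[
\Pi=(\pi_{ij}),\qquad \pi_{ij}=\frac{p_{ij}\theta_j}{\theta_i+2},
\]
is stochastic and irreducible. Let $\mu$ be its invariant probability vector. We define $n_*>\max_i\theta_i+2$ by
\begin{equation}\label{nstar2}
\sum_i\mu_i\log\frac{n_*-\theta_i}{n_*-\theta_i-2}=\sum_i\mu_i\log\frac{\theta_i+2}{\theta_i}.
\end{equation}

\begin{theorem}[cooperative systems]\label{thm-coop}
Assume \eqref{H} and let $\delta$ be the smallest non-zero entry of $\Pi$. There is $C=C(M,\delta)$ such that \eqref{S} has no positive $C^2$ solution if $n<n_*-C$, and has a positive, bounded, radial solution if $n>n_*+C$.
\end{theorem}

Let us explain the formula for $n_*$. In the variable $t=\log r$, and after conjugation by $r^{\theta}$, the radial Newton potential is a convolution with a two-sided exponential kernel whose mean is $\frac1{n-2-\theta}-\frac1\theta$. Up to lower order terms, \eqref{nstar2} says that these drifts cancel on average.

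The difficulty is to detect the drift without symmetry. We use the Bernstein technique for $\log v_i$, in the spirit of Li and Yau \cite{LY86}; see \cite{FWX15} for related pointwise inequalities of fourth order. We apply the maximum principle to convex homogeneous functions of the pair $(|\nabla\log v_i|^2,-\Delta\log v_i)$, one for each component. Their slopes solve a linear system, chosen so that the coupling terms cancel and only the drift is left. The same slopes give the barriers for the existence result.

The plan of the paper is the following.
\tableofcontents

\section{Preliminaries}

We write $B_R$ for the ball of radius $R$ centered at the origin. Inequalities between vectors are componentwise, $|g|=\max_i|g_i|$ for $g\in\R^M$, and $\av g=\sum_i\mu_ig_i$. Positive solutions to \eqref{S} are smooth by elliptic regularity. We set
\[
a=\min_i\theta_i,\qquad \overline\theta=\max_i\theta_i,\qquad \lambda_i=1+\frac2{\theta_i},\qquad\text{so that}\quad \frac{p_{ij}\theta_j}{\theta_i}=\lambda_i\pi_{ij}.
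\]

\begin{lemma}\label{lem-inverse}
Under \eqref{H}, the matrix $P-I$ has an inverse with positive entries.
\end{lemma}

\begin{proof}
Fix $i$. By the second line of \eqref{H} and the Neumann series, there is $x\ge0$ with $x_i=1$ and $(Px)_j=x_j$ for $j\ne i$. Irreducibility gives $x>0$. If $(Px)_i\le1$, then $Px\le x$ and the spectral radius of $P$ is at most one. Hence $(P-I)x$ is a positive multiple of the $i$-th basis vector.
\end{proof}

The next lemma is the usual argument for supersolutions; compare \cite{SZ96,AS11}.

\begin{lemma}\label{lem-Serrin}
Let $v$ be a positive solution to \eqref{S}. Then $n\ge\overline\theta+2$. More generally, if $v_i^{1/b}$ is superharmonic for some $i$ and some $b>0$, then $(n-2)b\ge\theta_i$.
\end{lemma}

\begin{proof}
Positive superharmonic functions are constant if $n\le2$, so $n\ge3$. Put $\underline v_i(R)=\min_{\overline B_R}v_i$. Comparison with the Newton potential of the indicator function of $B_R$ gives
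\begin{equation}\label{minima}
\underline v_i(R)\ge\frac{R^2}{n(n-2)}\prod_j\underline v_j(R)^{p_{ij}} .
\end{equation}
Taking logarithms and using Lemma \ref{lem-inverse}, we get $\underline v_i(R)\le CR^{-\theta_i}$. On the other hand, a positive superharmonic function is at least $cR^{2-n}$ on $B_R$ for $R\ge1$. We apply this to $v_i^{1/b}$ and let $R\to\infty$. The first claim is the case $b=1$.
\end{proof}

We shall treat the following two settings at the same time.
\begin{itemize}
\item \textit{Setting I.} The numbers $M$ and $\delta$ are fixed.
\item \textit{Setting II.} $\Pi$ is a cyclic permutation matrix, and $\e n_*\le\theta_i\le(1-\e)n_*$ for all $i$.
\end{itemize}
A constant is called \emph{universal} if it depends only on $(M,\delta)$ in Setting I, and only on $\e$ in Setting II. The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ always refer to universal constants. In Setting I we have $\mu_j\ge\delta\mu_i$ whenever $\pi_{ij}>0$, and therefore $\mu_i\ge\delta^{M}/M$ for all $i$.

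\begin{lemma}\label{lem-Poisson}
The equation $\Pi g-g=F$ is solvable if $\av F=0$. Any solution satisfies $|g_i-g_j|\lesssim|F|$ whenever $\pi_{ij}>0$. In Setting I this holds for all $i,j$.
\end{lemma}

\begin{proof}
By irreducibility, the range of $\Pi-I$ is $\{F:\av F=0\}$. In Setting II, $g_j-g_i=F_i$ if $\pi_{ij}>0$. In Setting I, put $x_i=\max_l g_l-g_i\ge0$. If $\pi_{ij}>0$, then $\delta x_j\le(\Pi x)_i\le x_i+|F|$. It remains to follow a path of length less than $M$ from an index where $x$ vanishes.
\end{proof}

For a real number $\nu>\overline\theta$, which will play the role of the dimension, we write
\[
d_i=\nu-\theta_i,\qquad D=D(\nu)=\Big\langle\frac1d-\frac1\theta\Big\rangle .
\]

\begin{lemma}\label{lem-location}
\textup{(i)} If $a$ is bounded by a universal constant, then $n_*-\overline\theta\lesssim1$ and $\av{(\theta+2)^{-1}}\gtrsim1$.

\textup{(ii)} Let $L\ge1$. If $a$ is large enough in terms of $L$, then for $|\nu-n_*|\le L$ we have
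\begin{equation}\label{sizes}
\min_id_i\asymp a,\qquad \overline\theta\asymp\nu,\qquad \theta_id_i\gtrsim\nu a .
\end{equation}
Moreover, with universal $c,C>0$,
\begin{equation}\label{drift}
D(n_*-L)\ge\frac{cL-C}{a^2},\qquad D(n_*+L)\le-\frac{cL-C}{a^2}.
\end{equation}
The constants do not depend on $L$.
\end{lemma}

\begin{proof}
In Setting I, the lower bound for $\mu_i$ and \eqref{nstar2} give
\[
\log\Big(1+\frac2{n_*-\overline\theta-2}\Big)\asymp\log\Big(1+\frac2a\Big).
\]
This yields (i), and $n_*-\overline\theta\asymp a$ for large $a$. In Setting II, both facts follow from $\theta_i\asymp n_*-\theta_i\asymp n_*$. Thus $\min d_i\asymp a$ for large $a$, and $\nu=\overline\theta+\min d_i\lesssim\overline\theta$. Since one of $\theta_i,d_i$ is at least $\nu/2$, we obtain \eqref{sizes}. Expanding the logarithms in \eqref{nstar2}, we find $D(n_*)=O(a^{-2})$. In both settings $-D'(\nu)=\av{d^{-2}}\asymp a^{-2}$, and \eqref{drift} follows.
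\end{proof}

We now introduce the two vectors on which the proofs are built. Let $H\ge1$ be a parameter. Define $\gamma\in\R^M$ by
\begin{equation}\label{gamma}
\lambda_i\gamma_i-(\Pi\gamma)_i=S_i:=\frac{2\theta_i}{d_i^2}+\frac{H\nu}{a^3}.
\end{equation}
Since $\lambda_i>1$, this system has a unique solution, and it is positive. Using Lemma \ref{lem-Poisson}, choose $h\in\R^M$ with
\begin{equation}\label{h}
(\Pi h)_i-h_i=2\Big(\frac1{d_i}-\frac1{\theta_i}-D\Big).
\end{equation}

\begin{lemma}\label{lem-gamma}
Let $|\nu-n_*|\le L$, and let $a$ be large enough in terms of $H$ and $L$. Then $\gamma_i\asymp\nu/a$ for all $i$, and
\begin{equation}\label{edges}
\frac{|\gamma_i-\gamma_j|}{\gamma_i}+|h_i-h_j|\lesssim\frac1a\qquad\text{whenever }\pi_{ij}>0 .
\end{equation}
Let $|\varkappa|\lesssim1$, and let $t\in\{0,1\}$, or else $t=-1$ and $\min\gamma_i\ge2$. Then
\begin{equation}\label{expansion}
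\begin{aligned}
\lambda_i\sum_j\pi_{ij}\frac{\gamma_i+t}{\gamma_j+t}\,e^{\varkappa(h_j-h_i)}
={}&1+\frac{S_i+2t/\theta_i}{\gamma_i+t}\\
&+2\varkappa\Big(\frac1{d_i}-\frac1{\theta_i}-D\Big)+O(a^{-2}).
\end{aligned}
\end{equation}
The constants do not depend on $H$ or $L$.
\end{lemma}

\begin{proof}
For $a\ge H$ we have $S_i\lesssim\nu/a^2$. Write \eqref{gamma} as
\begin{equation}\label{gamma2}
\gamma_i-(\Pi\gamma)_i=S_i-\frac{2\gamma_i}{\theta_i}.
\end{equation}
In Setting II, we evaluate \eqref{gamma2} where $\gamma$ is largest and where it is smallest. This shows that each $\gamma_i$ lies between the extreme values of $\theta_jS_j/2\asymp1\asymp\nu/a$.

In Setting I, averaging \eqref{gamma2} gives $\av{2\gamma/\theta}=\av S\asymp\nu/a^2$ by \eqref{sizes}. As $\av{1/\theta}\asymp1/a$, we get $\min\gamma_i\lesssim\nu/a\lesssim\max\gamma_i$. By Lemma \ref{lem-Poisson},
\[
\max\gamma_i-\min\gamma_i\lesssim a^{-1}\big(\nu/a+\max\gamma_i\big),
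\]
so $\gamma_i\asymp\nu/a$ for large $a$.

Now \eqref{edges} follows from \eqref{h}, \eqref{gamma2} and Lemma \ref{lem-Poisson}. By \eqref{edges}, the left hand side of \eqref{expansion} equals
\[
1+\frac2{\theta_i}+\frac{\gamma_i-(\Pi\gamma)_i}{\gamma_i+t}+\varkappa\big((\Pi h)_i-h_i\big)+O(a^{-2}),
\]
and we insert \eqref{h} and \eqref{gamma2}.
\end{proof}

\section{The SPH property}

We derive Proposition \ref{prop-SPH} from the decay of averages over large balls, which is the role of the ring condition in \cite{CAM08,NY22}. When $p_i<1$, H\"older's inequality has to be supplemented by a reverse H\"older inequality.

\begin{proof}[Proof of Proposition \ref{prop-SPH}]
In this proof $C$ may depend on $n$ and on the system, but not on the solution. Let $1\le r<R\le2$. Testing \eqref{main} with a cut-off function, we obtain
\begin{equation}\label{test}
\int_{B_r}u_{i+1}^{p_i}\le C(R-r)^{-2m_i}\int_{B_R}u_i .
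\end{equation}
Let $\tau=1+1/n$ and $r'=(r+R)/2$. The fundamental solution of $(-\Delta)^{m_i}$ belongs to $L^\tau_{\rm loc}(\R^n)$. Let $U$ be its convolution with the restriction of $u_{i+1}^{p_i}$ to $B_{r'}$. Then $\|U\|_{L^\tau(B_2)}\le C\int_{B_{r'}}u_{i+1}^{p_i}$. The function $u_i-U$ is polyharmonic in $B_{r'}$, so
\[
\sup_{B_r}|u_i-U|\le C(R-r)^{-n}\|u_i-U\|_{L^1(B_{r'})} .
\]
Together with \eqref{test} for the radii $r'$ and $R$, this gives
\begin{equation}\label{reverse}
\|u_i\|_{L^\tau(B_r)}\le C(R-r)^{-C}\|u_i\|_{L^1(B_R)} .
\end{equation}
By H\"older's inequality there is $\eta_i\in(0,1]$, equal to $1$ if $p_i\ge1$, such that
\[
\|u_{i+1}\|_{L^1(B_r)}\le C\Big(\int_{B_r}u_{i+1}^{p_i}\Big)^{\eta_i/p_i}\|u_{i+1}\|_{L^\tau(B_r)}^{1-\eta_i}.
\]
Let $\Phi(r)$ be the largest of the numbers $1$ and $\|u_i\|_{L^1(B_r)}^{1/\alpha_i}$, $1\le i\le k$. Since $\alpha_i/p_i<\alpha_{i+1}$, the last inequality, \eqref{test} and \eqref{reverse} show that
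\[
\Phi(r)\le C(R-r)^{-C}\Phi(R)^{\eta}\qquad\text{for some }\eta<1 .
\]
Iterating along the radii $2-2^{-l}$ and using $\Phi(2)<\infty$, we get $\Phi(1)\le C$. Applied to the solution $R^{\alpha_i}u_i(x_0+R\,\cdot)$, this means
\[
\int_{|x-x_0|<R}u_i\le CR^{n-\alpha_i}\qquad\text{for all }x_0\in\R^n,\ R>0 .
\]

Suppose that $(-\Delta)^{l+1}u_i\ge0$ for some $l\le m_i-1$, which is true for $l=m_i-1$. Let $\varphi\ge0$ be smooth, radial, supported in $B_1$, with integral one, and put $\varphi_R=R^{-n}\varphi((\cdot-x_0)/R)$. The mean value inequality gives
\[
(-\Delta)^lu_i(x_0)\ge\int\varphi_R(-\Delta)^lu_i=\int u_i(-\Delta)^l\varphi_R\ge-CR^{-2l-\alpha_i}.
\]
Hence $(-\Delta)^lu_i\ge0$. By descending induction, all these functions are non-negative and superharmonic, so each is positive or identically zero. If one of them vanishes identically, then so does the next one in the cycle, and the solution is trivial.
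\end{proof}

\section{Liouville result}

The purpose of this section is to prove the following.

\begin{proposition}\label{prop-Liouville}
There is a universal $C$ such that \eqref{S} has no positive solution if $n<n_*-C$.
\end{proposition}

\subsection{Two identities and a maximum principle}
Let $v$ be a positive solution to \eqref{S}. Put
\[
w_i=\log v_i,\qquad q_i=|\nabla w_i|^2,\qquad \Gamma_i=-\Delta w_i,\qquad z_i=\frac{f_i(v)}{v_i},\qquad s_i=\frac{q_i}{\Gamma_i}.
\]
The equation says that $\Gamma_i=q_i+z_i$. Thus $\Gamma_i>0$, $0\le s_i<1$, and $z_i=(1-s_i)\Gamma_i$. We also need the corresponding quantities for the right hand side,
\[
\widetilde w_i=\log f_i(v)=\sum_jp_{ij}w_j,\qquad \widetilde q_i=|\nabla\widetilde w_i|^2,\qquad \widetilde\Gamma_i=-\Delta\widetilde w_i=\sum_jp_{ij}\Gamma_j,
\]
and the operator $\cL_i=\Delta+2\nabla w_i\cdot\nabla$. When $i$ is fixed we drop it from the notation.

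\begin{lemma}\label{lem-Bochner}
With $V=2|\nabla^2w|^2+z|\nabla\widetilde w-\nabla w|^2$, we have
\[
\cL q=V+z(q-\widetilde q),\qquad \cL\Gamma=V+z(\Gamma-\widetilde\Gamma),\qquad V\ge\frac2n\Gamma^2+z|\nabla\widetilde w-\nabla w|^2 .
\]
\end{lemma}

\begin{proof}
Let $\zeta=\nabla\widetilde w-\nabla w=\nabla\log z$. Bochner's formula and $\Delta w=-q-z$ give
\[
\cL q=2|\nabla^2w|^2-2z\,\nabla w\cdot\zeta,\qquad \cL z=z\big(|\zeta|^2+\Gamma-\widetilde\Gamma+2\nabla w\cdot\zeta\big).
\]
The first identity follows from $-2\nabla w\cdot\zeta=|\zeta|^2+q-\widetilde q$, and the second by adding the two formulas. Finally $|\nabla^2w|^2\ge\Gamma^2/n$.
\end{proof}

\begin{lemma}\label{lem-MP}
Let $G_1,\dots,G_M$ be smooth functions on $\R^n$ with $G_i\le C_0\Gamma_i$. Suppose that $\cL_iG_i\ge c_0\Gamma_i^2$ at every point where $G_i=\max_jG_j>0$. Here $c_0,C_0$ are any positive constants. Then $G_i\le0$ in $\R^n$ for all $i$.
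\end{lemma}

\begin{proof}
Let $\chi=(1-|x|^2/R^2)^2$ on $B_R$. Suppose that the maximum of $\chi G_j$ over $j$ and $\overline B_R$ is positive, and is attained by $G=G_i$. At the maximum point $\nabla G=-G\nabla\chi/\chi$. Since $|\nabla w|^2\le\Gamma$,
\begin{align*}
0\ge\cL(\chi G)&=\chi\cL G+G\Big(\Delta\chi-\frac{2|\nabla\chi|^2}\chi+2\nabla w\cdot\nabla\chi\Big)\\
&\ge c_0\chi\Gamma^2-C\Gamma\Big(\frac1{R^2}+\frac{\sqrt{\chi\Gamma}}R\Big),
\end{align*}
with $C$ independent of $R$. Hence $\chi\Gamma\le CR^{-2}$ at this point. It follows that $\chi G_j\le CR^{-2}$ in $B_R$ for all $j$, and we let $R\to\infty$.
\end{proof}

In the next two subsections,
\[
\nu=n_*-L>n,
\]
$a$ is as large as Lemmas \ref{lem-location} and \ref{lem-gamma} require, and $\gamma,h$ are given by \eqref{gamma} and \eqref{h}. The parameters will be fixed in the order $H$, then $L$, then the lower bound for $a$. We put
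\[
y_i=\frac{\nu s_i}{\theta_i}-1,\qquad G_i=e^{-h_i}\,\frac{\Gamma_i}{\theta_i}\,\phi(\gamma_iy_i),\qquad
\phi(t)=
\begin{cases}
e^t&\text{if }\min_j\gamma_j<2,\\
1+t&\text{if }\min_j\gamma_j\ge2 .
\end{cases}
\]
Since $0\le s_i<1$, we have $G_i\le C_0\Gamma_i$. We claim that, if $H$ is a large universal constant, then there is $c_0>0$ such that
\begin{equation}\label{key}
\cL_iG_i\ge z_iG_i\big(2D-O(Ha^{-2})\big)+c_0\Gamma_i^2\qquad\text{wherever }G_i=\max_jG_j>0 .
\end{equation}
In both cases we use that the convex function $2/(\nu(1-s))$ lies above its tangent at $s=\theta/\nu$:
\begin{equation}\label{tangent}
\frac2{\nu(1-s)}\ge T(s):=\frac2d+\frac{2(\nu s-\theta)}{d^2}=\frac2d+\frac{2\theta y}{d^2}.
\end{equation}

\subsection{Proof of \eqref{key} when $\min\gamma_j<2$}
By Lemma \ref{lem-gamma} we have $\nu\lesssim a$. Hence $\gamma_j\asymp1$ and $|y_j|\lesssim1$ for all $j$. Fix $i$ and let $\beta=\nu\gamma/\theta$. Then $G$ is a constant multiple of $\Gamma e^{\beta q/\Gamma}$. This is a convex function of $(q,\Gamma)$, with gradient $e^{\beta s}(\beta,1-\beta s)$. By Lemma \ref{lem-Bochner},
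\[
\cL G\ge\frac G\Gamma\Big\{\big(1+\beta(1-s)\big)\frac{2\Gamma^2}n+z\big[\Gamma-\beta\widetilde q-(1-\beta s)\widetilde\Gamma\big]\Big\}.
\]
We split $\frac2n=\frac2\nu+(\frac2n-\frac2\nu)$. As $G/\Gamma$ is bounded below, the second part contributes at least $c_0\Gamma^2$. For the first part we use $\Gamma=z/(1-s)$ and \eqref{tangent}. This gives
\begin{equation}\label{exp1}
\cL G\ge zG\Big(1+\frac{2\gamma}\theta+\frac2d+\frac{2\theta y}{d^2}-J\Big)+c_0\Gamma^2,\qquad J:=\frac{\beta\widetilde q+(1-\beta s)\widetilde\Gamma}\Gamma .
\end{equation}
By the Cauchy--Schwarz inequality, $\widetilde q\le(\theta+2)\sum_jp_{ij}q_j/\theta_j$. Therefore
\[
J\le\sum_j\frac{p_{ij}\Gamma_j}\Gamma\Big(1+\frac{2\gamma}\theta+\lambda\gamma y_j-\gamma y\Big).
\]
For $j$ with $\pi_{ij}>0$ put
\[
\xi_j=\gamma_jy_j-\gamma y,\qquad \rho_j=\frac{\lambda\gamma}{\gamma_j},\qquad \eta_j=\frac{2\gamma}\theta+(\rho_j-1)\gamma y .
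\]
Then $\rho_j-1$ and $\eta_j$ are $O(1/a)$, and the last bound reads
\[
J\le\lambda\sum_j\pi_{ij}\,\frac{G_j}{G}\,e^{h_j-h_i}\,e^{-\xi_j}\big(1+\eta_j+\rho_j\xi_j\big).
\]
From $x\le e^{x-1}$ we get
\[
e^{-\xi_j}\big(1+\eta_j+\rho_j\xi_j\big)\le\rho_j\exp\Big(\frac{1+\eta_j}{\rho_j}-1\Big)=1+\eta_j+O(a^{-2}).
\]
This upper bound is positive, and $0<G_j\le G$ at the point considered. By \eqref{expansion} with $t=\varkappa=0$, we have $\gamma\sum_j\pi_{ij}(\rho_j-1)=S+O(a^{-2})$. Using also \eqref{h} and \eqref{edges}, we find
\[
J\le1+\frac2\theta+2\Big(\frac1d-\frac1\theta-D\Big)+\frac{2\gamma}\theta+Sy+O(a^{-2}).
\]
Since $Sy=2\theta y/d^2+O(Ha^{-2})$, inserting this in \eqref{exp1} proves \eqref{key}.

\subsection{Proof of \eqref{key} when $\min\gamma_j\ge2$}
Here $\nu/a$ may be arbitrarily large. Put
\[
b_j=\frac{\theta_j}\nu\Big(1-\frac1{\gamma_j}\Big)\in(0,1),\qquad Q_j=\frac{q_j}{b_j}-\Gamma_j,\qquad\text{so that}\quad G_j=e^{-h_j}\frac{\gamma_j-1}{\theta_j}Q_j .
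\]
Fix $i$ and let $\widetilde b=\sum_jp_{ij}b_j>0$.

\smallskip
\noindent\textit{Step 1.} We show that, for a large universal $H$,
\begin{equation}\label{btilde}
\widetilde b<1,\qquad \frac{\widetilde b-b}{1-\widetilde b}\le T(b).
\end{equation}
By \eqref{expansion} with $t=\varkappa=0$,
\[
\nu(\widetilde b-b)=2+\frac\theta\gamma\Big(1-\lambda\sum_j\pi_{ij}\frac\gamma{\gamma_j}\Big)
=2-\frac{2\theta^2}{\gamma^2d^2}-\frac{\theta}{\gamma a^2}\Big(\frac{H\nu}{\gamma a}+O(1)\Big).
\]
On the other hand, $T(b)=\frac2d\big(1-\frac\theta{\gamma d}\big)$ and $\nu(1-b)=d\big(1+\frac\theta{\gamma d}\big)$, where $\theta/(\gamma d)\lesssim1$. Hence $1+T(b)>0$ for large $a$, and
\[
\frac{\nu(1-b)T(b)}{1+T(b)}=2-\frac{2\theta^2}{\gamma^2d^2}+O\Big(\frac1d\Big).
\]
We have $\gamma a\asymp\nu$, and so $1/d\lesssim\theta/(\gamma a^2)$ by \eqref{sizes}. For large $H$ we conclude that $\widetilde b-b\le(1-b)T(b)/(1+T(b))$. This is the same as $1-\widetilde b\ge(1-b)/(1+T(b))$, which gives \eqref{btilde}.

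\smallskip
\noindent\textit{Step 2.} Let $\omega=1/b-1$ and $\widetilde\omega=1/\widetilde b-1$. Both are positive. By Lemma \ref{lem-Bochner},
\[
\cL Q=\omega V+z\Big[Q-\Big(\frac{\widetilde q}{\widetilde b}-\widetilde\Gamma\Big)+(\widetilde\omega-\omega)\widetilde q\,\Big].
\]
The Cauchy--Schwarz inequality gives $\widetilde q/\widetilde b-\widetilde\Gamma\le\sum_jp_{ij}Q_j$. Minimizing in $\nabla\widetilde w$ and using \eqref{btilde}, we have
\[
\omega|\nabla\widetilde w-\nabla w|^2+(\widetilde\omega-\omega)\widetilde q\ge-\omega\Big(\frac\omega{\widetilde\omega}-1\Big)q
=-\frac{\omega(\widetilde b-b)}{b(1-\widetilde b)}\,q\ge-\omega\Gamma\,T(b)\frac sb .
\]
By \eqref{tangent}, $\frac2\nu\Gamma^2\ge z\Gamma\,T(s)$. Since $T$ is affine, $\Gamma\big(T(s)-T(b)s/b\big)=-T(0)Q$. Collecting these facts, we arrive at
\begin{equation}\label{lin1}
\cL Q\ge z\Big[\big(1-\omega T(0)\big)Q-\sum_jp_{ij}Q_j\Big]+\omega\Big(\frac2n-\frac2\nu\Big)\Gamma^2 .
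\end{equation}

\smallskip
\noindent\textit{Step 3.} A direct computation gives
\[
-\omega T(0)=\frac{\gamma+\theta/d}{\gamma-1}\Big(\frac2d-\frac2\theta\Big)=\frac2d-\frac2\theta+\frac{2\theta/d^2-2/\theta}{\gamma-1}.
\]
At a point where $G=\max_jG_j>0$, formula \eqref{expansion} with $t=-1$ and $\varkappa=1$ gives
\begin{align*}
\sum_jp_{ij}\frac{Q_j}Q&\le\lambda\sum_j\pi_{ij}\frac{\gamma-1}{\gamma_j-1}e^{h_j-h_i}\\
&=1+\frac{2\theta/d^2-2/\theta}{\gamma-1}+\frac2d-\frac2\theta-2D+O(Ha^{-2}).
\end{align*}
Inserting both formulas in \eqref{lin1} proves \eqref{key}.

\subsection{Proof of Proposition \ref{prop-Liouville}}
Fix $H$ as in Step 1. By \eqref{drift}, we can fix a universal $L$ such that the factor $2D-O(Ha^{-2})$ in \eqref{key} is non-negative. Then we fix a universal $a_0$ such that everything above holds for $a\ge a_0$.

Let $a\ge a_0$ and $n<n_*-L$, and suppose that a positive solution exists. By \eqref{key} and Lemma \ref{lem-MP}, all $G_i\le0$. If $\min\gamma_j<2$, this is absurd since $G_i>0$. If $\min\gamma_j\ge2$, then
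\[
\Delta\big(v_i^{1/b_i}\big)=b_i^{-1}v_i^{1/b_i}Q_i\le0 .
\]
As $(n-2)b_i<\nu b_i<\theta_i$, this contradicts Lemma \ref{lem-Serrin}.

If $a<a_0$, then $n_*-\overline\theta\lesssim1$ by Lemma \ref{lem-location}(i), and the result follows from Lemma \ref{lem-Serrin}. \qed

\section{Existence of radial solutions}

We now turn to the converse statement.

\begin{proposition}\label{prop-existence}
There is a universal $C$ such that \eqref{S} has a positive, bounded, radial solution if $n>n_*+C$.
\end{proposition}

It is a classical idea to deduce existence in $\R^n$ from an obstruction in balls; see \cite{SZ98,LGZ06,BG10,LV16}. As in \cite{NY22}, we obtain the entire solution by rescaling solutions to an auxiliary problem in $B_1$. The Pohozaev identity used there is replaced by explicit barriers.

Let $\Lambda>0$, let $A,B\in\R^M$ be positive, and put $n'=n-2-\Lambda$. We say that $(\Lambda,A,B)$ is \textbf{admissible} if, for every $i$, we have $A_i<n'$ and
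\begin{equation}\label{adm}
\frac{(PB)_i}{B_i}<1+\frac{(PA)_i-A_i-2}x+\Lambda K_i(A_i-x)\qquad\text{for }0<x<A_i,
\end{equation}
where
\[
K_i(X)=\frac1{X+\Lambda A_i/n'}-\frac1{n'-X}.
\]

\subsection{An obstruction in the ball}

\begin{lemma}\label{lem-ball}
Let $(\Lambda,A,B)$ be admissible. Let $v$ be a positive radial solution to $-\Delta v_i=\zeta_if_i(v)$ in $\overline B_1$, with constants $\zeta_i>0$. Then $-v_i'(1)/v_i(1)<A_i$ for some $i$.
\end{lemma}

\begin{proof}
We use the variables of \cite{HV96,BG10}, namely $t=\log r$, $X_i=-rv_i'/v_i$ and $Z_i=\zeta_ir^2f_i(v)/v_i$. Both $X_i$ and $Z_i$ are positive, $X_i\to0$ as $t\to-\infty$, and
\begin{equation}\label{XZ}
Z_i=\dot X_i+X_i(n-2-X_i),\qquad \frac{\dot Z_i}{Z_i}=2+X_i-\sum_jp_{ij}X_j .
\end{equation}
Suppose that $X_j(0)\ge A_j$ for all $j$. Then the maximum of $e^{\Lambda t}(A_j-X_j(t))/B_j$ over $j$ and $t\le0$ is positive. It is attained for some index $i$ at some $t_0<0$. Put $x=A_i-X_i(t_0)\in(0,A_i)$. At $t_0$ we have
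\[
\dot X_i=\Lambda x,\qquad \ddot X_i\ge-\Lambda^2x,\qquad X_j\ge A_j-xB_j/B_i\quad\text{for all }j .
\]
The first equation in \eqref{XZ} then gives $\dot Z_i\ge\Lambda x(n'-2X_i)$ and
\[
Z_i=\Lambda A_i+n'X_i-X_i^2=(X_i+\tau)(n'+\tau-X_i),
\]
where $\tau>0$ solves $\tau(n'+\tau)=\Lambda A_i$. Since $\tau\le\Lambda A_i/n'$,
\[
\frac{\dot Z_i}{Z_i}\ge\Lambda x\Big(\frac1{X_i+\tau}-\frac1{n'+\tau-X_i}\Big)\ge\Lambda xK_i(A_i-x).
\]
The second equation in \eqref{XZ} gives
\[
\frac{\dot Z_i}{Z_i}\le2+A_i-x-(PA)_i+x\frac{(PB)_i}{B_i}.
\]
The last two inequalities contradict \eqref{adm}.
\end{proof}

\subsection{From the ball to the whole space}

\begin{lemma}\label{lem-entire}
If there is an admissible triple, then \eqref{S} has a positive, bounded, radial solution.
\end{lemma}

\begin{proof}
Let $0<\eta<1/2$. For a continuous map $v:[0,1]\to[\eta,1]^M$ put
\[
\psi_i(r)=\int_0^rt^{1-n}\int_0^t\tau^{n-1}f_i(v(\tau))\,d\tau\,dt,\qquad
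\kappa=\frac{1-\eta}\eta\min_i\frac{\psi_i'(1)}{A_i\psi_i(1)},
\]
and
\[
\zeta_i=\frac{\kappa A_i}{\psi_i'(1)+\kappa A_i\psi_i(1)},\qquad \widehat v_i=1-\zeta_i\psi_i .
\]
Each $\widehat v_i$ is decreasing, and
\[
\widehat v_i(0)=1,\qquad -\widehat v_i'(1)=\kappa A_i\widehat v_i(1),\qquad \min_i\widehat v_i(1)=\eta .
\]
Thus $v\mapsto\widehat v$ is a continuous map of a closed convex subset of $C([0,1];\R^M)$ into itself. Its image is bounded in $C^1$. By Schauder's theorem it has a fixed point $v$, which solves $-\Delta v_i=\zeta_if_i(v)$ in $\overline B_1$.

Lemma \ref{lem-ball} shows that $\kappa<1$. Hence $(n-2)v_i+rv_i'$ is positive at $r=1$. Its derivative is $r\Delta v_i\le0$, so it is positive on $[0,1]$. In other words, $r^{n-2}v_i$ is increasing.

Let $R^2=\max_i\zeta_i$ and $U_i(r)=v_i(r/R)$. Then $-\Delta U_i=\zeta_iR^{-2}f_i(U)\le1$ in $B_R$, so $|U_i'|\le r/n$ and $U_i\ge1-r^2/(2n)$. Since $\min_iU_i(R)=\eta<1/2$, we have $R>1$, and
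\[
\tfrac12\min\{1,r^{2-n}\}\le U_i(r)\le1\qquad\text{for }0\le r\le R .
\]
In particular $R\to\infty$ as $\eta\to0$. Along a subsequence, $U$ converges locally uniformly to a radial solution, still denoted by $U$, of
\[
-\Delta U_i=\sigma_if_i(U)\quad\text{in }\R^n,\qquad 0<U_i\le1,\qquad \sigma_i\ge0,\qquad \max_i\sigma_i=1 .
\]

Suppose that $\mathcal J=\{i:\sigma_i>0\}$ is a proper subset of the indices. For $i\notin\mathcal J$ we have $U_i\equiv1$. For $i\in\mathcal J$, the argument for \eqref{minima} gives
\[
\log\underline U_i(R)-\sum_{j\in\mathcal J}p_{ij}\log\underline U_j(R)\ge2\log R-C .
\]
Let $P_{\mathcal J}$ be the corresponding principal submatrix. By \eqref{H}, $(I-P_{\mathcal J})^{-1}=\sum_{l\ge0}P_{\mathcal J}^l\ge I$. Hence $\underline U_i(R)\to\infty$ for $i\in\mathcal J$, which is absurd.

So all $\sigma_i$ are positive. As $P-I$ is invertible, there are $c_i>0$ with $c_i\sigma_i=\prod_jc_j^{p_{ij}}$. The functions $c_iU_i$ solve \eqref{S}.
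\end{proof}

\subsection{Construction of admissible triples}

\begin{proof}[Proof of Proposition \ref{prop-existence}]
By Lemma \ref{lem-entire}, it suffices to find an admissible triple.

\smallskip
\noindent\textit{Case 1: $a$ is large.} Let $n\ge\nu=n_*+L$, and let $\gamma,h$ be given by \eqref{gamma} and \eqref{h}. We fix universal constants in the order $\Lambda$, $H$, $L$, and then a lower bound $a_0$ for $a$. Put
\[
\ell_i=\frac{2\theta_i}{\Lambda(\gamma_i+1)},\qquad A_i=\theta_i+\ell_i,\qquad B_i=\ell_ie^{-\Lambda h_i/2}.
\]
Since $\Lambda\ell_i\lesssim a\lesssim d_i$, we can fix $\Lambda$ so that $\ell_i\le d_i/2$. For large $a$ we then have $A_i<\nu':=\nu-2-\Lambda\le n'$, and on $(0,A_i)$,
\[
K_i(X)\ge K(X):=\frac1{X+\Lambda}-\frac1{\nu'-X}.
\]
Fix $i$, and set $\rho=(P\ell)_i/\ell_i-1$ and $E=\ell_i/x$. Note that $(PA)_i-A_i-2=\rho\ell_i$. The function
\[
E\longmapsto K\Big(A_i-\frac{\ell_i}E\Big)=\frac E{(A_i+\Lambda)E-\ell_i}-\frac E{(\nu'-A_i)E+\ell_i}
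\]
is convex for $E>\ell_i/A_i$, so it lies above its tangent at $E=1$. Hence the right hand side of \eqref{adm} is at least
\begin{equation}\label{rhs}
1+\rho+\Lambda K(\theta_i)+(E-1)\big(\rho+\Lambda\ell_iK'(\theta_i)\big).
\end{equation}
By \eqref{expansion} with $t=1$ and $\varkappa=0$, and by direct computation,
\[
\rho=\frac{S_i+2/\theta_i}{\gamma_i+1}+O(a^{-2}),\qquad
\Lambda\ell_iK'(\theta_i)=-\frac{2\theta_i/d_i^2+2/\theta_i}{\gamma_i+1}+O(a^{-2}).
\]
The sum of these two quantities is $H\nu a^{-3}/(\gamma_i+1)+O(a^{-2})$, and $\gamma_i+1\asymp\nu/a$. We fix $H$ so that this sum is non-negative. It is then $O(a^{-2})$. As $E-1>-1$, the expression \eqref{rhs} is at least
\[
1+\rho+\Lambda\Big(\frac1{\theta_i}-\frac1{d_i}\Big)-O(a^{-2}).
\]
On the other hand, \eqref{expansion} with $t=1$ and $\varkappa=-\Lambda/2$ gives
\[
\frac{(PB)_i}{B_i}=1+\rho+\Lambda\Big(\frac1{\theta_i}-\frac1{d_i}\Big)+\Lambda D+O(a^{-2}).
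\]
By \eqref{drift}, the inequality \eqref{adm} holds once $L$ is a large universal constant and $a\ge a_0$.

\smallskip
\noindent\textit{Case 2: $a<a_0$.} Take $\Lambda=8$ and $A=\theta$, and suppose that $n'\ge\overline\theta+8$. Since $K_i$ is decreasing, the right hand side of \eqref{adm} is at least
\[
1+8K_i(\theta_i)\ge1+\frac4{\theta_i}-\frac8{n'-\overline\theta}.
\]
For $0<\tau\le1$ put $F_i=2\tau/(\theta_i+2)$. Then $|F|\le\tau$, and $\av F\gtrsim\tau$ by Lemma \ref{lem-location}(i). Solve $\Pi g-g=F-\av F$ and let $B_i=\theta_ie^{g_i}$. By Lemma \ref{lem-Poisson}, for a small universal $\tau$ there is a universal $c>0$ with
\[
\frac{(PB)_i}{B_i}=\lambda_i\big(1+F_i-\av F+O(\tau^2)\big)\le\lambda_i(1+F_i-c)\le1+\frac4{\theta_i}-c .
\]
Thus \eqref{adm} holds as soon as $n-\overline\theta$ exceeds a universal constant. Since $n_*>\overline\theta$, the proof is complete.
\end{proof}

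\subsection{Proof of the main results}
Theorem \ref{thm-coop} consists of Propositions \ref{prop-Liouville} and \ref{prop-existence} in Setting I.

Consider now \eqref{main}, and list the functions $(-\Delta)^lu_i$, $0\le l<m_i$, in cyclic order. By Proposition \ref{prop-SPH}, solutions to \eqref{main} correspond to positive solutions to a system \eqref{S}. Its matrix $P$ is a weighted cyclic permutation matrix, with weights $1$ and $p_1,\dots,p_k$. The spectral radius of $P$ is $(p_1\cdots p_k)^{1/M}>1$, and its proper principal submatrices are nilpotent. So \eqref{H} holds.

The numbers $\theta_j$ are the numbers $\alpha_i+2l$. The matrix $\Pi$ is a cyclic permutation matrix, so $\delta=1$ and $\mu_j=1/M$. The sums in \eqref{nstar2} telescope, and \eqref{nstar2} becomes \eqref{nstar}. Hence Propositions \ref{prop-Liouville} and \ref{prop-existence} give Theorem \ref{thm-main} in Setting I, and Theorem \ref{thm-orders} in Setting II. Corollary \ref{cor-radial} follows at once from Theorem \ref{thm-main}. \qed

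\section{Further remarks and some open questions}

For the system \eqref{main}, the situation is now the following:
\begin{itemize}
\item there is \textbf{no solution} if $n<n_*-C$;
\item there is a \textbf{radial solution} if $n>n_*+C$;
\item the number of undecided dimensions is bounded independently of the exponents.
\end{itemize}

The constant $C$ could be traced through the proofs, but we have not tried to make it small. It comes from the terms $O(a^{-2})$, which have the same size as the change in $D$ caused by one unit of dimension. Closing the window would therefore need a finer argument.

\noindent\textbf{Question 1}: If \eqref{main} has a solution in $\R^n$, does it have a radial solution in the same dimension?

The formula \eqref{nstar} makes sense for real $m_i>0$, while our proofs are local.

\noindent\textbf{Question 2}: Does Theorem \ref{thm-main} hold for the corresponding systems of Riesz potentials of unequal real orders?

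Finally, the scalar result of \cite{NY22} allows a weight $|x|^\sigma$. If the $i$-th equation of \eqref{main} carries a weight $|x|^{\sigma_i}$, the scaling exponents solve $\alpha_i+2m_i+\sigma_i=p_i\alpha_{i+1}$. One can then define $n_*$ by \eqref{nstar}, with $\prod(\alpha_i+2m_i)/\alpha_i$ on the right hand side. For $k=1$ this gives exactly the exponent $(n+2m+2\sigma)/(n-2m)$ of \cite{NY22}.

\noindent\textbf{Question 3}: Is this number, up to a bounded error, the critical dimension of the Hardy--H\'enon system?

\end{document}
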